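\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Neff}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact entanglement between the trapped and ejected packets of a quantum Galileo ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons released from a box of $A$ sites onto a potential ramp split into a self-trapped packet and an escaping one. We compute the entanglement left between the two at infinite time, for any smooth ramp of negative slope. Away from rare heights at which a bound state lies at the band edge, we prove that the entanglement spectrum obeys a quantization rule, level by level, with an error that decays as a power of $A$. All R\'enyi entropies follow with their constant terms, which are fixed by one crossing point, one slope and two classical travel times. For a high linear ramp the entropy equals an equilibrium one, as was proposed on numerical grounds, but across a different cut. For lower or curved ramps this equality fails in general, and a suitable shape raises the entropy above the maximum of the equilibrium profile.
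\end{abstract}

\maketitle

A potential ramp on a one-dimensional lattice sorts a gas by energy. Particles that match the band of the flat region escape, and the others perform Bloch oscillations. Collura, Aufderheide, Roux and Karevski~\cite{Collura} proposed this ``Galileo ramp'' as a source of two entangled many-body packets. For hard-core bosons (HCB) on a linear ramp, they argued from numerical data that the final entropy equals that of the initial ground state, cut at the leftmost point from which particles escape. A sequel treated harmonic traps, again with numerical results for the entropy~\cite{Wendenbaum}. Two lines of work bear on this relation. The first is conformal field theory in curved space~\cite{Dubail} and its quantum hydrodynamic extension~\cite{Ruggiero}. It predicts entropies across a spatial cut on ballistic time scales, for free expansions~\cite{Scopa} and Bloch oscillations~\cite{Capizzi}, without an error estimate. The second is the theory of equilibrium states. In a uniform chain, the constant term of the entropy~\cite{Jin,Fagotti} and the individual levels~\cite{Slepian,Deift} are known. In a non-uniform potential, the leading logarithm has been proved for the number variance~\cite{Deleporte} and recently for all R\'enyi entropies~\cite{Ma}. Neither line covers the ramp at infinite time, where the bipartition is made in energy, at the edge of a continuum.

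In this paper, we solve the infinite-time problem for HCB on a ramp of general shape. We prove that its entanglement spectrum is asymptotically that of a block at the end of a half-infinite chain, with an effective length and an effective Fermi momentum that we compute. This gives every R\'enyi entropy, constant included, with a power-law error. The result corrects the relation of Ref.~\cite{Collura}, gives its range of validity, and shows how the shape of the ramp controls the entanglement. The proofs are collected in the appendices.

\section{Setup and phase-space picture}

\subsection{Hamiltonian}

We place $N=\lfloor\rho A\rfloor$ HCB, with $0<\rho<1$, on the sites $j\ge1$. They start in the ground state of the flat box $1\le j\le A$. At $t=0$ the right wall is removed, and the gas evolves with
\begin{equation}
\mathcal H=-J\sum_{j\ge1}[b^\dagger_{j+1}b_j+\text{h.c.}]+\sum_{j=1}^AV(j/A)\,n_j\;.
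\end{equation}
The profile $V$ is $C^\infty$ on $[0,1]$, with $V'<0$, $V(1)=0$ and height $V_A=V(0)$. The linear ramp of Ref.~\cite{Collura} is $V(x)=V_A(1-x)$, with force $F=V_A/A$. We write $\Delta=2J$ and $q_F=\pi(N+\frac12)/(A+1)$. We assume $V_A>\Delta(1+\cos\pi\rho)$, so that a finite fraction of the gas is trapped, and let $A\to\infty$ at fixed $\rho$ and $V$.

The Jordan-Wigner transformation gives free fermions with a one-body Hamiltonian $H$. Since the potential is non-negative and has finite support, the spectrum of $H$ consists of the absolutely continuous band $[-\Delta,\Delta]$ and at most $A$ bound states above it. We call $P$ the projector on these bound states, and $Q$ the projector on the $N$ box modes occupied initially.

The bound states near the band edge are spaced by about $J/A$. We fix a small $\epsilon>0$ and require that none lies much closer than this to the edge:
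\begin{equation}
H\text{ has no eigenvalue in }(\Delta,\Delta+JA^{-1-\epsilon})\;.
\label{eq:N}
\end{equation}
This is the typical situation. If $V$ is multiplied by a factor that runs over a compact interval of admissible heights, \eqref{eq:N} fails only on a set of factors of measure $O(A^{-\epsilon})$ (Appendix~\ref{app:resolvent}).

\subsection{The threshold orbit}

In the phase space $(x=j/A,q)$, the initial state fills the rectangle $0<x<1$, $|q|<q_F$. Bound and escaping states are separated by the orbit $V(x)-\Delta\cos q=\Delta$. This orbit crosses the Fermi lines $q=\pm q_F$ at the position $x_*$ defined by
\begin{equation}
V(x_*)=\Delta(1+\cos q_F)\;,\qquad\kappa=|V'(x_*)|\;.
\end{equation}
The orbit extends from the foot $x=1$ to $x_L$, the leftmost point of $[0,1]$ where $V\le2\Delta$. In units of $A$, the travel times from $x_*$ to its two ends are
\begin{equation}
T_L=\int_{x_L}^{x_*}\frac{dx}{\sqrt{V(2\Delta-V)}}\;,\qquad
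T_R=\int_{x_*}^{1}\frac{dx}{\sqrt{V(2\Delta-V)}}\;,\qquad T=T_L+T_R\;.
\end{equation}
The entropies will depend on the ramp only through the number
\begin{equation}
\Neff=\frac{4A}{\pi}\sin(\pi x_*)\;\frac{\kappa T}{\pi}\sin\frac{\pi T_R}{T}\;.
\label{eq:Neff}
\end{equation}
Each sine is a chord between the two crossing points, with angles measured in travel time. One is taken along the initial Fermi contour and the other along the threshold orbit. Chords of this kind are familiar for spatial cuts at equilibrium~\cite{Dubail,Smith}.

\section{Entanglement between the two packets}

\subsection{Infinite-time limit}

We cut the chain between the packets, at any fixed site $\ell\ge A+A^{2/3}$. A cut exactly at the foot would also pass through the oscillating tails of the bound states, and its entropy need not converge. Let $\Pi$ project on $j\le\ell$. The reduced state of these sites is the same for HCB and for fermions. Its eigenvalues are products of factors $\mu_k$ or $1-\mu_k$, where the $\mu_k$ are the eigenvalues of $Qe^{iHt}\Pi e^{-iHt}Q$~\cite{Peschel,Calabrese}.

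By the Riemann-Lebesgue lemma, $\Pi e^{-iHt}(1-P)Q\to0$ as $t\to\infty$. By \eqref{eq:N}, all bound states decay beyond the foot within a length $O(A^{(1+\epsilon)/2})$, so $\|(1-\Pi)P\|$ is smaller than any power of $1/A$. Up to errors of that size, the $\mu_k$ therefore become the eigenvalues of $QPQ$. We take these as the definition of the asymptotic spectrum. The Schmidt coefficients depend only on the numbers
\begin{equation}
s_k=\sqrt{\mu_k(1-\mu_k)}\;,
\end{equation}
which are the singular values of the commutator $[P,Q]$, each occurring twice.

\subsection{Entanglement spectrum}

The main result is the following.

\emph{There is $\epsilon_0>0$ such that, if \eqref{eq:N} holds with $0<\epsilon\le\epsilon_0$, one can find an exponent $c>0$ independent of $A$, and a phase $\varphi$ depending on $A$, with the following property. Let $\tau_k$ be the solutions with $|\tau|\le\ln A$ of}
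\begin{equation}
\Phi(\tau)\equiv\tau\ln\Neff-\arg\Gamma(\tfrac12+i\tau)=\varphi\pmod\pi\;.
\label{eq:rule}
\end{equation}
\emph{Then, uniformly in $k$,}
\begin{equation}
s_k=\frac{1}{2\cosh\pi\tau_k}+O(A^{-c})\;,
\label{eq:levels}
\end{equation}
\emph{where both sequences are put in decreasing order and completed by zeros.}

Thus the one-body entanglement energies are $2\pi\tau_k$, up to signs that do not affect the Schmidt coefficients. The phase $\varphi$ is fixed by the reflections at the two ends of the orbit, through Eqs.~\eqref{eq:match} and~\eqref{eq:phi}.

The proof has four steps. Appendix~\ref{app:commutator} writes $[P,Q]$ as an integral of rank-two operators, in the spirit of Pushnitski's treatment of differences of spectral projectors~\cite{Pushnitski}. The spectrum then depends on the ramp through a $2\times2$ matrix of resolvent elements, which is computed in Appendix~\ref{app:resolvent}. Appendix~\ref{app:comparison} shows that the same matrix describes the first $n$ sites of a half-infinite chain in equilibrium at Fermi momentum $\theta$, where
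\begin{equation}
n=\frac{\kappa AT}{\pi^2}\sin\pi x_*+O(1)\;,\qquad\theta=\frac{\pi T_R}{T}+O(1/A)\;.
\label{eq:ntheta}
\end{equation}
The two sets of $s_k$ then agree up to $O(A^{-\epsilon})$. For a uniform chain, a rule of the form \eqref{eq:rule} goes back to Slepian~\cite{Slepian} and was proved at bounded $\tau$ by Deift, Its and Krasovsky~\cite{Deift}. Appendix~\ref{app:levels} supplies the uniformity in $\tau$ that we need.

\subsection{Entropies}

A level $\tau$ contributes to the R\'enyi entropy of order $\alpha$ the amount
\begin{equation}
e_\alpha(\tau)=\frac{1}{1-\alpha}\ln\frac{2\cosh\pi\alpha\tau}{(2\cosh\pi\tau)^\alpha}\;,
\end{equation}
the von Neumann case being the limit $\alpha\to1$. The sum over the levels is done in Appendix~\ref{app:levels}. The phase $\varphi$ drops out, and for every $\alpha>0$ there is $c>0$ such that
\begin{equation}
S^{(\alpha)}_\infty=\frac{1+\alpha}{12\alpha}\ln\Neff+c_\alpha+O(A^{-c})\;,\qquad
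c_\alpha=-\frac1\pi\int_{-\infty}^{\infty}e_\alpha(\tau)\re\frac{\Gamma'}{\Gamma}(\tfrac12+i\tau)\,d\tau\;.
\label{eq:entropy}
\end{equation}
The constant $c_\alpha$ is half that of Jin and Korepin~\cite{Jin}. In particular, $S_\infty=\frac16\ln\Neff+c_1+O(A^{-c})$ with $c_1=0.2475\ldots$

\section{Linear ramp and the equilibrium entanglement}

Ref.~\cite{Collura} compares $S_\infty$ with the equilibrium profile
\begin{equation}
S_0(j)=\frac16\ln\Big(\frac{4A}{\pi}\sin\pi\rho\,\sin\frac{\pi j}{A}\Big)+c_1
\end{equation}
at the point $x_p^+=A-2\Delta/F$. For the linear ramp, put $p_F=\pi-q_F$ and define $p_0\le\pi$ by $\Delta(1-\cos p_0)=\min(V_A,2\Delta)$. The substitution $V=\Delta(1-\cos p)$ gives $\kappa T=p_0$ and $\kappa T_R=p_F$. Hence
\begin{equation}
S_\infty=S_0\Big(A-\frac{\Delta(1+\cos q_F)}{F}\Big)+\frac16\ln\frac{p_0\sin(\pi p_F/p_0)}{\pi\sin p_F}+O(A^{-c})\;.
\label{eq:linear}
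\end{equation}

For $V_A\ge2\Delta$ the second term vanishes, and $S_\infty$ is an equilibrium entropy. The cut, however, is not $x_p^+$. It lies where the particles \emph{at the Fermi level} begin to escape. At half filling,
\begin{equation}
S_\infty-S_0(x_p^+)\longrightarrow-\frac16\ln\Big(2\cos\frac{\pi\Delta}{V_A}\Big)\;,\qquad V_A>2\Delta\;.
\end{equation}
This vanishes only at $V_A=3\Delta$. It tends to $-\frac16\ln2$ for high ramps and diverges as $V_A\to2\Delta$. As a formula for the entanglement between the packets, $S_0(x_p^+)$ thus has the right logarithm but not the right constant.

For $V_A<2\Delta$ the point $x_p^+$ is outside the box, although the packets are still entangled. The threshold orbit then bounces on the left wall, and the second term of \eqref{eq:linear} is strictly negative.

\section{Proposals for enhancing and measuring the entanglement}

The slope $\kappa$ in \eqref{eq:Neff} is local, so it can be tuned almost independently of the travel times. Take $V_A\le2\Delta$ and $x_*=\frac12$. The velocity never exceeds $\Delta$, so $T_L,T_R\ge1/(2\Delta)$. Since $T\sin(\pi T_R/T)\ge2\min(T_L,T_R)$, we get
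\begin{equation}
S_\infty-\max_jS_0(j)\ge\frac16\ln\frac{\kappa}{\pi\Delta}+O(A^{-c})\;.
\end{equation}
Making the ramp steep around $x_*$ therefore beats the maximum of the equilibrium profile by any prescribed constant, at fixed height and density, once $A$ is large enough.

The result can be tested by counting atoms. The number of ejected particles has variance $\sum_ks_k^2$, and the same summation gives
\begin{equation}
\operatorname{Var}N_{\rm esc}=\frac{\ln\Neff+1+\gamma_E}{2\pi^2}+O(A^{-c})\;,
\label{eq:variance}
\end{equation}
where $\gamma_E$ is Euler's constant. It follows that $S_\infty=\frac{\pi^2}{3}\operatorname{Var}N_{\rm esc}+c_1-\frac16(1+\gamma_E)+O(A^{-c})$. The factor $\pi^2/3$ is well known~\cite{Klich}. Here the offset, about $-0.015$, is also independent of the ramp and of the density.

\section{Conclusion}

We obtained the infinite-time entanglement spectrum of HCB on a smooth Galileo ramp, and from it all R\'enyi entropies with their constant terms. The relation to the equilibrium entropy holds for high linear ramps, with a corrected cut, and is replaced by Eqs.~\eqref{eq:Neff} and~\eqref{eq:entropy} in general. The results hold equally for free fermions. We have not optimized the error exponents. The narrow windows excluded by \eqref{eq:N} and the case of finite on-site repulsion remain open.

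\appendix

\section{Reduction of the commutator to two Fermi waves}
\label{app:commutator}

\subsection{Notations}

In the appendices $J=1$, $x=j/A$, $\eta=A^{-1/20}$ and $y_0=A^{-1-2\epsilon}$. The letters $C$ and $c$ denote positive constants. A quantity is \emph{small} if it is $O(A^{-c})$ with $c$ independent of $\epsilon$, and $\simeq$ means equality up to a small term. We write $f\lesssim g$ for $f\le CA^{C\epsilon}g$, which absorbs logarithms. We choose $\epsilon_0$ so that the finitely many such factors met below leave small quantities small, and so that these are $O(A^{-\epsilon})$.

Multiplying wave functions by $(-1)^j$ turns $2-H$ into $h=h_0-V$, where $(h_0\psi)_j=2\psi_j-\psi_{j+1}-\psi_{j-1}$. Now $P$ projects on $h<0$. Set
\begin{equation*}
p_F=\pi-q_F\;,\quad e_F=2-2\cos p_F\;,\quad v_F=2\sin p_F\;,\quad W=e_F-V\;,
\end{equation*}
and let $K$ be the restriction of $h_0-e_F$ to the box. Then $Q$ projects on $K>0$, and $|K|\ge c/A$. On the box, $h$ differs from $K+W$ only by the bond $(A,A+1)$. The function $W$ has a simple zero at $x_*$, with slope $\kappa$.

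A \emph{Fermi wave} is a vector $b_j=A^{-1/2}a(x)e^{\pm ip_Fj}$ on the box. If its amplitude $a$ vanishes near both ends,
\begin{equation}
\|(h-W)b\|\le C\|a'\|_\infty/A\;.
\label{eq:wave}
\end{equation}
Otherwise there is an extra term $C\|a\|_\infty/\sqrt A$. We also use the elementary bound
\begin{equation}
|\psi_j|^2\le2\|\psi\|\,\bra\psi h_0\ket\psi^{1/2}\;.
\label{eq:sup}
\end{equation}

Let $\xi_j=\tan\frac{\pi j}{2A+2}\big/\tan\frac{\pi Ax_*}{2A+2}$ and $\dot\xi=d\xi/dj$. Summing the box modes gives, for $j\ne l$,
\begin{equation}
Q_{jl}=\frac2\pi\sqrt{\dot\xi_j\dot\xi_l}\;\frac{\xi_j\cos p_Fj\,\sin p_Fl-\xi_l\sin p_Fj\,\cos p_Fl}{\xi_j^2-\xi_l^2}\;.
\label{eq:kernel}
\end{equation}
Equivalently,
\begin{equation}
[w,Q]=\frac{i\Lambda}{\pi}\sum_{\sigma=\pm}\sigma\ket{u_\sigma}\bra{u_\sigma}\;,\qquad
w=2\Lambda\frac{\xi^2-1}{\xi^2+1}\;,\qquad
u_\pm=\frac{2\dot\xi^{1/2}}{1+\xi^2}(\xi\cos p_Fj\pm i\sin p_Fj)\;.
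\label{eq:ranktwo}
\end{equation}
We fix $\Lambda$ by $dw/dx=\kappa$ at $x_*$, so that $\Lambda=\frac{\kappa}{2\pi}\sin\pi x_*+O(1/A)$. Each $u_\pm$ is a sum of two Fermi waves. Their amplitudes and $w$ are smooth in $x$, uniformly in $A$. Take a smooth cutoff $\chi(x)$, supported in $(0,1)$ and equal to one near $x_*$. Freezing the amplitude of $u_\pm$ at $x_*$ defines
\begin{equation*}
u^0_\pm=\sqrt{\kappa/(2\Lambda A)}\;\chi(x)\,e^{\pm ip_Fj}\;.
\end{equation*}

Let $G(z)=(h-z)^{-1}$ and $z=-E_0+iy$, where $E_0$ is $\frac14A^{-1-\epsilon}$ or $\frac34A^{-1-\epsilon}$. By \eqref{eq:N}, $[P,Q]=-\frac1{2\pi}\int[G(z),Q]\,dy$, and the ranges $|y|<y_0$ and $|y|>A$ contribute $O(A^{-\epsilon})$. On the remaining set $I$ we define
\begin{equation*}
g_\sigma(y)=G(z)u^0_\sigma\quad(|y|\le\eta)\;,\qquad g_\sigma(y)=(w-z)^{-1}u_\sigma\quad(|y|>\eta)\;.
\end{equation*}
The next two subsections prove that, in operator norm,
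\begin{equation}
[P,Q]=\frac{i\Lambda}{2\pi^2}\sum_\sigma\sigma\int_I\ket{g_\sigma(y)}\bra{g_\sigma(-y)}\,dy+O(A^{-\epsilon})\;.
\label{eq:rep}
\end{equation}

\subsection{Far from the threshold}

Put $\vartheta(e)=\arctan(e/\eta)$. The integral of $G$ over $|y|>\eta$ is $2\vartheta(h+E_0)$. The shift $E_0$ changes it by $O(1/A\eta)$. Moreover $\|\vartheta(W)-\vartheta(w)\|\le C\eta$, because $W$ and $w$ have the same sign and $1/W-1/w$ is bounded. In view of \eqref{eq:ranktwo}, it suffices to show that $(1-Q)[\vartheta(h)-\vartheta(W)]Q$ is small. Within this subsection we set $z=iy$.

We first remove the bond $(A,A+1)$, which gives operators $\tilde h$ and $\tilde h_0$. The difference of the resolvents of $h$ and $\tilde h$ is a sum of two products of these resolvents applied to $\ket A$ and $\ket{A+1}$. Since $|V_j|\le C|j-A|/A$ and $[h_0,j]$ is bounded, setting $V=0$ changes each of these vectors by at most $CA^{-1}(y^{-2}+|y|^{-3})$. Hence
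\begin{equation*}
\vartheta(h)-\vartheta(\tilde h)=\vartheta(h_0)-\vartheta(\tilde h_0)+O(1/A\eta^3)\;.
\end{equation*}
For a unit vector $f$, the vector $\psi=[\vartheta(h_0)-\frac\pi2]f$ has $\|h_0\psi\|\le\eta$. By \eqref{eq:sup}, $|\psi_{A+1}|\le C\eta^{1/4}$. So $K+e_F$, applied to the box part of $\psi$, gives a vector of norm at most $C\eta^{1/4}$. As $K>0$ on the range of $Q$, we get $\|Q\psi\|\le C\eta^{1/4}$. The same holds for $\tilde h_0$, so $Q[\vartheta(h)-\vartheta(\tilde h)]$ is small.

Inside the box, put $B=(K+W-z)^{-1}(W-z)^{-1}$. Since $\|[K,W]\|\le C/A$,
\begin{equation*}
(K+W-z)^{-1}-(W-z)^{-1}=-BK+O(1/A|y|^3)\;,\qquad\|[K,B]\|\le C/A|y|^3\;.
\end{equation*}
The signs of $K$ on the ranges of $Q$ and $1-Q$ give
\begin{equation*}
(1-Q)BKQ=-\int_0^\infty e^{tK}(1-Q)[K,B]\,QKe^{-tK}\,dt\;,
\end{equation*}
and $\int_0^\infty\|QKe^{-tK}\|\,dt\le C\ln A$. Integration over $|y|>\eta$ leaves $O(\ln A/A\eta^2)$, which is small.

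\subsection{Close to the threshold}

Call a vector $\psi$ \emph{soft} if $\|\psi\|\le C$ and $\|h\psi\|\le C\eta$. For $y_0\le|y|\le\eta$, the operator $|y|G(z)$ maps unit vectors to soft vectors. Let $\delta=\eta^{1/8}$. Smooth cutoffs on the scale $\delta$ split a soft vector into soft pieces $\psi_-+\psi_0+\psi_+$, supported in $x\le x_*-\delta$, $|x-x_*|\le2\delta$ and $x\ge x_*+\delta$. We claim that
\begin{equation}
Q\psi_+\simeq0\;,\qquad Q\psi_-\simeq\psi_-\;,\qquad Q\psi_0\text{ is small on }|x-x_*|\ge c\;.
\label{eq:soft}
\end{equation}

Cutting off $\psi$ within $\sqrt A$ sites of the foot and using \eqref{eq:sup} gives $|\psi_{A+1}|\le C\eta^{1/4}$. So $\|(K+W)\psi_+\|\le C\eta^{1/4}$ for the box part of $\psi_+$. There $W$ may be replaced by $\tilde W=\max(W,c\delta)$. Take a smooth function $f$ equal to one on $[0,\infty)$ and to zero below $-c\delta/2$. Then $\|[f(K),\tilde W]\|\le C/A\delta$, and $K+\tilde W\ge c\delta/2$ as a form on the range of $f(K)$. Hence $\|Q\psi_+\|\le\|f(K)\psi_+\|\le C\eta^{1/4}/\delta$. Reversing the signs proves the second claim. For the third, \eqref{eq:ranktwo} gives $|Q_{jl}|\le C/A$ on the relevant block, whose Hilbert-Schmidt norm is thus $O(\delta^{1/2})$.

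Now define $\chi_-=(1-\chi^2)1_{x<x_*}$ and $\tilde Q=\chi_-+\chi Q\chi$. Then
\begin{equation*}
[h,\tilde Q]=\chi[W,Q]\chi+R\;,\qquad R=[h,\chi_-]+[h,\chi]Q\chi+\chi Q[h,\chi]\;.
\end{equation*}
The operator $A[h,\chi]$ is a sum of shifts multiplied by smooth functions. So $\chi\psi_\pm$ and $A[h,\chi]\psi_\pm$ are soft, and the first two claims apply to them too. Since $\chi_-+\chi^2=1$ around the support of $\psi_-$, we find that $(Q-\tilde Q)\psi$ and $AR\psi$ are small for each of the three pieces. As $\|G\|\lesssim A$, this yields
\begin{equation*}
|y|\,[G,Q]\simeq-|y|\,G\chi[W,Q]\chi G\;.
\end{equation*}

The kernel of $[W,Q]$ is that of $[w,Q]$ multiplied by $[W(x)-W(x')]/[w(x)-w(x')]$. This factor is smooth on the support of $\chi(x)\chi(x')$ and equals one at $(x_*,x_*)$. Therefore
\begin{equation*}
\chi[W,Q]\chi-\frac{i\Lambda}{\pi}\sum_\sigma\sigma\ket{u^0_\sigma}\bra{u^0_\sigma}
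\end{equation*}
is a sum of kernels $A^{-1}d(x,x')e^{\pm ip_Fj\pm ip_Fl}$, with $d$ smooth, compactly supported and zero at $(x_*,x_*)$. Write $d=W(x)d_1+W(x')d_2$, and expand $d_1$ and $d_2$ in Fourier series under a larger cutoff. This gives a rapidly convergent sum of terms $\ket{Wb}\bra{b'}$ and $\ket{b'}\bra{Wb}$, where $b$ and $b'$ are Fermi waves vanishing near the ends.

By \eqref{eq:wave}, $\|GWb\|\lesssim1$. Moreover $b'$ has a small overlap with any soft vector. Indeed, its part within $\delta$ of $x_*$ has norm $O(\delta^{1/2})$. The rest has the form $Wb''$, and by \eqref{eq:wave} its overlap is $O(\eta/\delta+1/A\delta^2)$. These bounds are linear in the $C^1$ norms of the amplitudes, so they can be summed. We conclude that
\begin{equation*}
|y|\,[G,Q]\simeq-|y|\frac{i\Lambda}{\pi}\sum_\sigma\sigma\ket{g_\sigma(y)}\bra{g_\sigma(-y)}\;.
\end{equation*}
Integrating costs a factor $\ln A$, and \eqref{eq:rep} follows.

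\section{The resolvent near the band edge}
\label{app:resolvent}

\subsection{Discrete WKB solutions}

We recall the discrete Liouville-Green approximation (see, e.g., Ref.~\cite{Geronimo}) in the form that we need. Consider $\psi_{j+1}+\psi_{j-1}=2\cos p_j\,\psi_j$ on an interval, with $0<\re p_j<\pi$ and $0\le\im p_j\le C$. Write
\begin{equation*}
\psi_{j+t}=(\sin p_j)^{-1/2}(a^+_je^{ip_jt}+a^-_je^{-ip_jt})\;,\qquad t=0,\pm1\;.
\end{equation*}
With $\bar p_j=\frac12(p_j+p_{j+1})$ and $d_j=p_{j+1}-p_j$, one has exactly
\begin{equation*}
\sqrt{\sin p_j\sin p_{j+1}}\;a^\pm_{j+1}=e^{\pm i\bar p_j}\sin\bar p_j\;a_j^\pm+e^{\pm id_j/2}\sin(d_j/2)\;a_j^\mp\;.
\end{equation*}
The substitution $a^\pm\to a^\pm\pm id\,a^\mp/(4\sin^2p)$ removes the coupling to first order. With $\varsigma_j=|\sin p_j|$, this substitution and the sum of the remainders are both controlled by
\begin{equation*}
\mathcal E=\max_j\frac{|d_j|}{\varsigma_j^2}+\sum_j\Big(\frac{|d_j|^2}{\varsigma_j^3}+\frac{|d_{j+1}-d_j|}{\varsigma_j^2}\Big)\;.
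\end{equation*}
When $\mathcal E\ll1$, Volterra iteration from the right and from the left converges, because $\im p\ge0$. It gives two solutions $f_\pm$ with
\begin{equation}
a^\pm_j=e^{\pm i\phi_j}[1+O(\mathcal E)]\;,\qquad a^\mp_j=e^{\pm i\phi_j}O(\mathcal E)\;,\qquad\phi_{j+1}-\phi_j=\bar p_j\;.
\label{eq:wkb}
\end{equation}
A change $\varepsilon_j$ in the coefficients of $\psi_{j\pm1}$ adds $\sum|\varepsilon_j|/\varsigma_j$ to $\mathcal E$.

\subsection{Reflection at the ends of the orbit}

Let $L=A^{13/25}$, $|\re z|\le1/A$, $0<y=\im z\le L/A$ and $2-2\cos p_j=V_j+z$. Let $[j_L,j_R]$ be the interval where $A^{-3/5}\le V_j\le4-A^{-3/5}$. On it $|d_j|\le C/A\varsigma_j$ and $|d_{j+1}-d_j|\le C/A^2\varsigma_j^3$, so $\mathcal E=O(A^{-1/10})$. We set $\phi_j=p_Fj$ at the site nearest to $Ax_*$.

Write the solution of $h\psi=z\psi$ that decays at infinity as $f_++r_Rf_-$, and the one that vanishes at $j=0$ as $f_-+r_Lf_+$. We show that $|r_{R,L}|\le Ce^{-cAy}$. We also show that there are real $\beta_{R,L}$, independent of $z$, such that
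\begin{equation}
r_{R,L}=e^{2izAT_{R,L}}\big[e^{i\beta_{R,L}}+O(A^{-1/10})\big]
\quad\text{on}\quad D=\{|\re z|\le1/A,\ y_0\le y\le A^{-49/50}\}\;.
\label{eq:refl}
\end{equation}

For the decaying solution, Green's identity reads
\begin{equation}
\im\bar\psi_j\psi_{j+1}=y\sum_{l>j}|\psi_l|^2\;.
\label{eq:flux}
\end{equation}
Thus $\psi_{j+1}/\psi_j$ lies in the upper half-plane. At $j=j_R$ the ratio $\varrho=a^-/a^+$ is then bounded, since $|\im e^{-ip_j}|\ge c\varsigma_j$. By \eqref{eq:wkb}, $r_R=e^{2i\phi_{j_R}}[\varrho+O(\mathcal E)]$, which gives the exponential bound. On $D$, the relation $dp_j/dz=1/(2\sin p_j)$ gives $\phi_{j_R}(z)=\phi_{j_R}(0)+zAT_R+O(|z|A^{7/10})$. It remains to show that $\varrho$ is nearly a constant phase.

Freeze $p_{j_R}$ at its value for $z=0$. This changes $\varrho$ by $O(|z|A^{3/5})$ and makes it a holomorphic map of the upper half-plane into the unit disc. With $a^+_{j_R}=1$, the left side of \eqref{eq:flux} at $j_R$ is $1-|\varrho|^2$. To bound the right side we use a Sonin-type energy,
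\begin{equation*}
\mathcal U_j=|\psi_{j+1}-\psi_j|^2+\omega_j\re\bar\psi_j\psi_{j+1}\;,\qquad\omega_j=\max(V_j,A^{-2/3})\;,
\end{equation*}
which is comparable to $|\psi_{j+1}-\psi_j|^2+\omega_j|\psi_j|^2$. The recurrence gives
\begin{equation*}
\mathcal U_j-\mathcal U_{j-1}=\re[(\omega_j-V_j-z)\psi_j(\bar\psi_{j+1}-\bar\psi_{j-1})]+(\omega_j-\omega_{j-1})\re\bar\psi_{j-1}\psi_j\;.
\end{equation*}
Since $\omega_j$ does not increase, this is at most $C(|\omega_j-V_j-z|\,\omega_j^{-1/2}+1/A)\,\mathcal U_{j-1}$. These factors have a bounded sum over the $O(A^{2/5})$ sites $j_R<j\le A$. As $\mathcal U_{j_R}\le CA^{-3/10}$, we obtain $|\psi_j|^2\le CA^{11/30}$ on those sites. Beyond the foot, $\psi_{j+1}/\psi_j=1+O(|z|^{1/2})$. So \eqref{eq:flux} gives, on $D$,
\begin{equation*}
1-|\varrho|^2\le C(yA^{23/30}+|z|^{1/2}A^{11/30})=O(A^{-3/25})\;.
\end{equation*}
The Schwarz-Pick inequality states that $|\varrho'|\le(1-|\varrho|^2)/2y$. Any two points of $D$ are joined in $D$ by a path with $\int|dz|/y=O(\ln A)$. This proves \eqref{eq:refl} for $r_R$.

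The left end is the mirror image. If $j_L=1$, the ratio $\psi_0/\psi_1$ vanishes for all $z$, and there is nothing to add. Otherwise $(-1)^j\psi_j$ obeys the same equation with $V\to4-V$ and $z\to-z$. The bound on $\mathcal U$ then holds down to the wall, or down to the site where $V$ reaches $4+A^{-2/3}$. In the remaining forbidden zone, multiplying the equation by the conjugate solution and summing gives $A^{-2/3}\sum|\psi_j|^2\le CA^{1/3}\mathcal U$. This part of the sum is $O(A^{7/10})$, and the argument concludes as before.

\subsection{Matrix elements}

Let $M_{\sigma\sigma'}(z)=\bra{u^0_\sigma}G(z)\ket{u^0_{\sigma'}}$, with rows and columns ordered as $(+,-)$. For $y_0\le y\le\eta$ and $|\re z|\le1/A$, we prove that
\begin{equation}
M(z)\simeq C_0+\frac{i\pi}{2\Lambda}\Big[1+\frac{2}{1-r_1r_2}\begin{pmatrix}r_1r_2&r_2\\ r_1&r_1r_2\end{pmatrix}\Big]\;,
\label{eq:weyl}
\end{equation}
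where $C_0$ is a real constant, $r_1=ie^{i\beta_R+2izAT_R}$ and $r_2=-ie^{i\beta_L+2izAT_L}$. Note that $|1-r_1r_2|^{-1}\lesssim1$.

Put $t=j-Ax_*$. If $y\le L/A$, split $u^0=u_{\rm in}+u_{\rm out}$, where $u_{\rm in}$ has a smooth cutoff $\chi_L(t)$ of width $L$ in place of $\chi$. If $y>L/A$, take $\chi_L=0$. In both cases $|W-z|\ge c\,d(x)$ on the support of $u_{\rm out}$, where $d(x)=|x-x_*|+L/A$.

We solve $(h-z)\psi=u_{\rm out}$ by repeatedly dividing the residual by $W-z$. Each residual is a Fermi wave, and each step gains a factor $1/Ad^2\le A/L^2=A^{-1/25}$. After finitely many steps the residual is $O(A^{-5})$. The corrections to the first term change $M$ by $O(A/L^2)$. Sums containing $e^{\pm2ip_Fj}$ are small, by summation by parts. So the terms of $M$ that involve $u_{\rm out}$ add up, within a small error, to
\begin{equation}
\delta_{\sigma\sigma'}\frac{\kappa}{2\Lambda}\int\frac{\chi^2-\chi_L^2}{W-z}\,dx\;.
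\label{eq:outer}
\end{equation}

In the inner window, $\phi_j=p_Fj+(zt-\kappa t^2/2A)/v_F+O(L^3/A^2)$. We rescale $f_\pm$ so that $f_\pm=e^{\pm i\phi_j}[1+O(\mathcal E)]$ there. The Wronskian formula gives, for $j\ge l$ and up to a factor $1+O(\mathcal E)$,
\begin{equation*}
G_{jl}=\frac{i}{v_F}\Big[f_+(j)f_-(l)+\frac{r_Lf_+(j)f_+(l)+r_Rf_-(j)f_-(l)+r_Lr_R\{f_+(j)f_-(l)+f_-(j)f_+(l)\}}{1-r_Lr_R}\Big]\;.
\end{equation*}
The WKB errors change $M$ by $\lesssim\mathcal EL^2/A=A^{-3/50}$. Rapidly oscillating sums are again small, and the others may be replaced by integrals. The first term then contributes
\begin{equation*}
\delta_{\sigma\sigma'}\frac{\kappa}{2\Lambda}\frac{i}{v_FA}\int_0^\infty\!ds\;e^{izs/v_F}\!\int dt\;\chi_L(t+\tfrac s2)\chi_L(t-\tfrac s2)\,e^{-i\kappa st/v_FA}\;.
\end{equation*}
Replacing the product of cutoffs by $\chi_L^2(t)$ changes the inner integral by at most $Cs(1+sL/A)^{-3}$, and hence the result by $O(A/L^2)$. The $s$ integral is then elementary. Up to a small error, it restores the part $\chi_L^2$ missing from \eqref{eq:outer}. Finally,
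\begin{equation*}
\frac{\kappa}{2\Lambda}\int\frac{\chi^2\,dx}{W-z}\simeq C_0+\frac{i\pi}{2\Lambda}\;.
\end{equation*}

Outside $D$, the reflected terms are $O(Ae^{CLy-cAy})$ and negligible, as are $r_1$ and $r_2$. On $D$ they factorize into the Fresnel integrals
\begin{equation*}
\sum_j\overline{u_{\rm in,\pm}}\,f_\pm\simeq\sqrt{\pi v_F/\Lambda}\;e^{\mp i\pi/4}\;.
\end{equation*}
Inserting these and \eqref{eq:refl} gives \eqref{eq:weyl}.

\subsection{Rarity of threshold states}

Multiply the potential by $\lambda$, and let $\psi$ be a bound state of $h$ with energy $-E$, where $0<E<A^{-1-\epsilon}$. The bounds \eqref{eq:wkb} and the bound on $\mathcal U$ remain valid for $z=-E$, where $|\varrho|=1$. With $a^+_{j_R}=1$ they give
\begin{equation*}
\sum_jV_j|\psi_j|^2\ge cA\;,\qquad\sum_{Ax_*\le j\le A}|\psi_j|^2\le CA\;,\qquad\sum_{j>A}|\psi_j|^2\le CA^{11/30}E^{-1/2}\;.
\end{equation*}
To the left of $x_*$ we have $V\ge c$. The Hellmann-Feynman formula thus yields $0<d\lambda/dE\le C(1+A^{-19/30}E^{-1/2})$. We integrate over $E$ and sum over at most $A$ levels. The set of $\lambda$ violating \eqref{eq:N} has measure $O(A^{-\epsilon}+A^{-2/15})$.

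\section{Comparison with a half-infinite chain}
\label{app:comparison}

\subsection{Choice of the chain}

Let $Q'$ project on the standing waves $\sin qj$, $j\ge1$, with $\theta<q<\pi$. Its kernel is \eqref{eq:kernel} with $p_F\to\theta$ and $\xi_j=j/m$, for any real $m>0$. So \eqref{eq:ranktwo} holds for the corresponding $w'$ and $u'_\pm$, with the same $\Lambda$. We choose $m=2\Lambda AT/\pi+O(1)$ and then $\theta=\pi T_R/T+O(1/A)$ such that
\begin{equation}
2\pi m=\beta_R+\beta_L\;,\qquad2\theta m=\beta_R+\pi/2\pmod{2\pi}\;.
\label{eq:match}
\end{equation}
The values of $w'$ near zero are spaced by about $2\Lambda/m$. For at least one of the two choices of $E_0$, the point $-E_0$ is at distance at least $\frac14A^{-1-\epsilon}$ from all of them. With this choice, let $P'$ project on the sites where $w'<-E_0$. These are the sites $1,\dots,n$, with $n=m+O(1)$, in agreement with \eqref{eq:ntheta}. Equation \eqref{eq:rep} holds for $[P',Q']$, with $g'_\sigma(y)=(w'-z)^{-1}u'_\sigma$ for all $y\in I$.

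\subsection{Comparison of the singular values}

Define $\mathcal Af=\sum_\sigma\int_Ig_\sigma(y)f_\sigma(y)\,dy$ on $L^2(I,\mathbb C^2)$, and $(\Sigma f)_\sigma(y)=\sigma f_\sigma(-y)$. The sum of integrals in \eqref{eq:rep} is $\mathcal A\Sigma\mathcal A^\dagger$. It has the same non-zero singular values as $\mathcal G^{1/2}\Sigma\,\mathcal G^{1/2}$, where $\mathcal G=\mathcal A^\dagger\mathcal A$ has the kernel $\langle g_\sigma(y)|g_{\sigma'}(y')\rangle$.

For $|y|\le\eta$ we have $\|g_\sigma(y)\|^2=\im M_{\sigma\sigma}/y\lesssim1/|y|$. The same bound is immediate for $|y|>\eta$ and for $g'$. So $\|\mathcal G\|,\|\mathcal G'\|\lesssim1$. We now show that $\mathcal G\simeq\mathcal G'$. A kernel bounded by a small multiple of $|yy'|^{-1/2}$ has a small Hilbert-Schmidt norm, and we call it negligible.

\emph{Both $|y|,|y'|\le\eta$.} Here $g'_\sigma$ differs by $\lesssim1$ in norm from the vector on $\mathbb Z$ with entries $m^{-1/2}e^{i\sigma\theta j}/[2\Lambda(j-m)/m-z]$. This replacement is negligible. The new vectors have the resolvent matrix
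\begin{equation*}
M'_{\sigma\sigma'}(z)=\frac1{2\Lambda}\sum_{j\in\mathbb Z}\frac{e^{i(\sigma'-\sigma)\theta j}}{j-\zeta}\;,\qquad\zeta=m+\frac{zm}{2\Lambda}\;.
\end{equation*}
The sum equals $-\pi\cot\pi\zeta$ for $\sigma=\sigma'$, and $\sum_je^{i\beta j}/(j-\zeta)=2\pi ie^{i\beta\zeta}/(1-e^{2\pi i\zeta})$ for $0<\beta<2\pi$. So $M'$ is the second term of \eqref{eq:weyl}, with $r_1=e^{2i\theta\zeta}$ and $r_2=e^{2i(\pi-\theta)\zeta}$. By \eqref{eq:match}, $M-M'-C_0$ is small for $y>0$, and for $y<0$ by taking adjoints. The resolvent identity gives the kernel of $\mathcal G$ as
\begin{equation*}
\frac{M(-E_0+iy')-M(-E_0-iy)}{i(y+y')}\;.
\end{equation*}
Up to a reflection, this block of $\mathcal G-\mathcal G'$ is thus the commutator of the Hilbert kernel with $M-M'-C_0$. Its norm is at most $2\pi\sup\|M-M'-C_0\|$, which is small.

\emph{One variable above $\eta$ and the other above $\eta^2$.} For $\eta^2\le|y|\le\eta$, Eq.~\eqref{eq:wave} shows that $g_\sigma(y)$ differs by $O(1)$ from $(W-z)^{-1}u^0_\sigma$, and hence from $(w-z)^{-1}u_\sigma$. Riemann sums and summation by parts then show that both kernels equal, up to negligible terms,
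\begin{equation*}
\int_0^\infty\frac{2(\xi^2+\sigma\sigma')}{(1+\xi^2)^2}\frac{d\xi}{[w(\xi)-\bar z][w(\xi)-z']}\;.
\end{equation*}

\emph{$|y|<\eta^2$ and $|y'|>\eta$.} Put $z_2=i\eta^{3/2}$. The resolvent identity gives $g(y)=G(z_2)u^0+(z-z_2)G(z_2)g(y)$. By \eqref{eq:wave}, including its boundary term, $\|G(z_2)u^0\|\le C\eta^{-3/4}$ and $\|G(\bar z_2)g(y')\|\le C\eta^{-3/4}/|y'|$. Hence $|\langle g(y')|g(y)\rangle|\lesssim\eta^{1/4}|yy'|^{-1/2}$, which is negligible. The same argument applies to $g'$.

This proves $\mathcal G\simeq\mathcal G'$. Since $\|\mathcal G^{1/2}-\mathcal G'^{1/2}\|\le\|\mathcal G-\mathcal G'\|^{1/2}$, Weyl's inequality for singular values gives
\begin{equation}
\sup_k|s_k-s'_k|=O(A^{-\epsilon})\;.
\label{eq:compare}
\end{equation}

\subsection{The remaining levels}

To sum over the levels we also need that, for any $\gamma,B>0$ and large $A$,
\begin{equation}
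s_k\le A^{-B}\quad\text{for }k\ge A^\gamma\;.
\label{eq:tail}
\end{equation}
We use the displacement-rank idea of Refs.~\cite{Beckermann,Karnik}. Let $B_1<0<B_2$ be bounded, with spectra at least $A^{-3}$ apart. The solution of $B_1Y-YB_2=Z$ is $-\int_0^\infty e^{tB_1}Ze^{-tB_2}dt$. The trapezoidal rule in $\ln t$, with $O(\ln^2A)$ nodes, approximates it to any fixed power of $1/A$. So if $Z$ has approximate rank $r$, meaning rank $r$ up to such an error, then $Y$ has approximate rank $O(r\ln^2A)$.

The values of $w$ are at least $cA^{-2}$ apart, and $[w,Q]$ has rank two. Hence $[1_{\mathcal I},Q]$ has approximate rank $O(\ln^2A)$ for any interval $\mathcal I$ of sites. At a distance $Ad$ from the ends of the box, $|\partial_w^rW|\le C_rd^{-2r}$. Cut the box into dyadic pieces towards both ends, and cut each piece into $A^{\gamma/2}$ intervals. On each interval, $W$ equals a polynomial in $w$ of bounded degree, to the required accuracy. So $[W,Q]$ has approximate rank $O(A^{\gamma/2}\ln^3A)$. The same holds for $[h,Q]$, since the bond at the foot adds rank two. A last application, to $Y=PQ(1-P)$ and $Z=P[h,Q](1-P)$, proves \eqref{eq:tail}.

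\section{Levels of the half-infinite chain and their sum}
\label{app:levels}

\subsection{Quantization rule}

We have $s'_k=\sqrt{\mu(1-\mu)}$, where $\mu$ runs over the eigenvalues of the matrix $\sin\theta(j-l)/\pi(j-l)$, $|j|,|l|\le n$, on odd vectors. Put $\nu=n+\frac12$. We use Slepian's result~\cite{Slepian}, applied to entanglement in Ref.~\cite{Eisler}, that the eigenvectors of this matrix are the solutions of the tridiagonal eigenvalue problem
\begin{equation}
\tfrac12[\nu^2-(j+\tfrac12)^2]f_{j+1}+\tfrac12[\nu^2-(j-\tfrac12)^2]f_{j-1}=[(\nu^2-j^2)\cos\theta+2\nu\tau\sin\theta]f_j\;.
\label{eq:slepian}
\end{equation}
Moreover, $\mu$ increases with the eigenvalue $\tau$, and successive eigenvectors are alternately even and odd.

Let $|\tau|\le c_0\ln\nu$, with $c_0$ so small that the factors $e^{C|\tau|}$ below leave the errors small. We solve \eqref{eq:slepian} downwards from $f_n=1$, and put $l=n-j$ and $l_1=\lfloor\nu^{1/10}\rfloor$. For $l\le l_1+1$, it differs by relative terms $O(l_1/\nu)$ from the Meixner-Pollaczek recurrence
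\begin{equation*}
lP_{l-1}+(l+1)P_{l+1}=[(2l+1)\cos\theta+2\tau\sin\theta]P_l\;,\qquad P_0=1\;.
\end{equation*}
The transfer matrices of the latter are $O(e^{C|\tau|})$. For $l\le C(1+|\tau|)$ this follows by multiplying norms, and beyond it follows from \eqref{eq:wkb} applied to $\sqrt{l+1/2}\,P_l$. Hence $f_{n-l}=P_l+O(e^{C|\tau|}l_1^2/\nu)$.

The generating function is $\mathcal P(t)=\sum_lP_lt^l=(1-te^{i\theta})^{-1/2+i\tau}(1-te^{-i\theta})^{-1/2-i\tau}$. Hankel contours around its two singularities give
\begin{equation*}
P_l=\frac{2e^{\tau(\pi/2-\theta)}}{\sqrt{2l\sin\theta}\,|\Gamma(\frac12+i\tau)|}
\cos\Big[(l+\tfrac12)\theta-\tau\ln(2l\sin\theta)+\arg\Gamma(\tfrac12+i\tau)-\frac\pi4\Big]+O\Big(\frac{e^{C|\tau|}}{l^{3/2}}\Big)\;.
\end{equation*}

For $l\ge l_1$ and $j\ge-1$, the sequence $\sqrt{\nu^2-j^2}\,f_j$ obeys the WKB recurrence with $\varepsilon_j=O(l^{-2})$ and
\begin{equation*}
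p_j=\theta-\frac{2\nu\tau}{\nu^2-j^2}+O(\tau^2/l^2)\;.
\end{equation*}
We have $\sum_{j=0}^{n-l_1}2\nu/(\nu^2-j^2)\simeq\ln(2\nu/l_1)$ and $4\nu\sin\theta=\Neff+O(1)$. So for $j=0,\pm1$, up to a positive factor and a small error, $f_j$ equals $\sin[\Phi(\tau)-\varphi+j\theta]$ with a fixed overall sign, where
\begin{equation}
\varphi=(n+\tfrac12)\theta+\pi/4\;.
\label{eq:phi}
\end{equation}
Odd eigenvectors correspond to $f_0=0$. By continuity there is one at a small distance from each root of \eqref{eq:rule}, and there is none elsewhere. There cannot be two near the same root, since an even one would lie between them, and $f_1=f_{-1}$ requires $\cos(\Phi-\varphi)\simeq0$.

The eigenvalue equation at the site $n$ reads $\mu=\sum_{l\ge0}f_{n-l}\sin(\theta l)/\pi l$. By \eqref{eq:wkb} and parity, the terms with $l>l_1$ add up to $O(e^{C|\tau|}l_1^{-1/2})$. Hence $\mu\simeq\int_{-\theta}^\theta\mathcal P(e^{iq})\,dq/2\pi$. On this arc and on its complement, $\mathcal P$ is a constant multiple of
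\begin{equation*}
t^{-1}(1-e^{-i\theta}/t)^{-1/2+i\tau}(1-e^{i\theta}/t)^{-1/2-i\tau}\;,
\end{equation*}
and the two constants have the ratio $-e^{2\pi\tau}$. This function has zero mean on the circle, while $\mathcal P$ has mean one. Therefore $\mu\simeq1/(1+e^{-2\pi\tau})$, and $s'\simeq1/(2\cosh\pi\tau)$. Since $\mu$ is monotonic in $\tau$, all levels with $|\tau|>c_0\ln\nu$ have small $s'$. Together with \eqref{eq:compare}, this proves \eqref{eq:levels}.

\subsection{Sum over the levels}

The contribution of a level to an entropy, or to the variance, is a H\"older continuous function of $s_k$ that vanishes at zero. There are at most $A$ levels. By \eqref{eq:levels} and \eqref{eq:tail}, with $\gamma$ small and $B$ large, the total is therefore $\sum_kf(\tau_k)+O(A^{-c})$. Here $f$ is $e_\alpha$ or $1/(4\cosh^2\pi\tau)$. Both are holomorphic and decay exponentially in a strip around the real axis.

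Take a rectangle of fixed height in this strip, with vertical sides midway between roots near $\pm\ln A$. On it $\Phi'=\ln\Neff+O(\ln\ln A)$, so $\Phi$ is injective. The function $\cot(\Phi-\varphi)$ is bounded on the vertical sides, and equals $\mp i+O(A^{-c})$ on the upper and lower sides. Thus, up to errors $O(A^{-c})$,
\begin{equation*}
\sum_kf(\tau_k)=\frac1{2\pi i}\oint f\,\Phi'\cot(\Phi-\varphi)\,d\tau
=\frac1\pi\int_{-\infty}^\infty f(\tau)\Big[\ln\Neff-\re\frac{\Gamma'}{\Gamma}(\tfrac12+i\tau)\Big]d\tau\;.
\end{equation*}
The standard integrals
\begin{equation*}
\frac1\pi\int e_\alpha\,d\tau=\frac{1+\alpha}{12\alpha}\;,\qquad
\int\frac{\pi\,d\tau}{2\cosh^2\pi\tau}=1\;,\qquad
\int\frac{\pi\,d\tau}{2\cosh^2\pi\tau}\re\frac{\Gamma'}{\Gamma}(\tfrac12+i\tau)=-1-\gamma_E
\end{equation*}
then give Eqs.~\eqref{eq:entropy} and~\eqref{eq:variance}.

\end{document}
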